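\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label={\upshape(\alph*)}}

\newcommand{\M}{\mathcal{M}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bw}{\mathbf{w}}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\Ex}{Ex}

\begin{document}

\title[Classification of spaces of invariant measures]{Classification of the spaces of invariant measures of Markov shifts}
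\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify transitive Markov shifts, on finite or countable alphabets, up to Borel conjugacies that induce a weak$^*$ homeomorphism between their spaces of non-atomic invariant probability measures. Such a conjugacy preserves the topology of this space, its convex structure, the entropy function and the isomorphism class of every measure. A complete invariant consists of the period, the entropy and, when the entropy is finite, one of three recurrence types. As applications, a countable Markov shift is equivalent in this sense to a compact subshift if and only if it is strongly positive recurrent, and every mixing shift of infinite entropy is equivalent to the full shift.
\end{abstract}

\maketitle

\section{Introduction}

The invariant probability measures of a dynamical system carry two kinds of information. Together they form a convex set with a topology, and individually they are measure preserving systems. Each kind has its own classification theory. For the first, Sigmund's theorem on periodic measures \cite{si} and the uniqueness theorem of Lindenstrauss, Olsen and Sternfeld \cite{los} show that all infinite transitive subshifts of finite type have the same space of invariant measures, the Poulsen simplex. For a countable Markov shift this space is not compact. Iommi and Velozo proved that it has a natural compactification which is again the Poulsen simplex, first under a combinatorial assumption \cite{iv1} and then in general \cite{iv2}. These identifications keep no record of the entropy or of the dynamics of the measures.

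The second theory begins with Ornstein's isomorphism theorem \cite{o}, which was refined for finite alphabets by Keane and Smorodinsky \cite{ks} and by Adler and Marcus \cite{am}. Boyle, Buzzi and G\'omez \cite{bbg} matched all ergodic measures of large entropy of two strongly positive recurrent shifts with the same entropy and period. Hochman \cite{h1} then matched all non-atomic measures. He showed that, up to sets which are null for these measures, a mixing Markov shift is determined as a Borel system by its entropy and by the existence of a measure of maximal entropy (see also \cite{bb,h2}). These Borel conjugacies keep no record of the weak$^*$ topology.

Thermodynamic formalism uses both structures at once. In this article we determine when a single map can preserve both.

\subsection{The classification}

We work with two-sided shifts of positive entropy. The invariant measures of a one-sided shift are identified, with their topology and entropy, with those of its two-sided version. Denote by $\M^*(X)$ the space of non-atomic invariant probability measures of $X$, with the weak$^*$ topology. A Borel set is \emph{full} if it has measure one for every element of $\M^*(X)$. Periodic orbits are left out, as in \cite{h1}, since their number would otherwise be an obstruction.

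\begin{definition}
A \emph{weak$^*$ conjugacy} between two shifts $X$ and $Y$ is a shift commuting Borel bijection $\pi$, between invariant full subsets of $X$ and $Y$, such that $\pi_*:\M^*(X)\to\M^*(Y)$ is a homeomorphism.
\end{definition}

Thus $\pi_*$ is an affine homeomorphism that sends every measure to an isomorphic one. In the language of Downarowicz \cite{d}, it is an equivalence of assignments. We say that a transitive Markov shift of finite entropy has
\begin{itemize}
\item \emph{type I} if it is strongly positive recurrent, which includes all finite alphabets;
\item \emph{type II} if it is positive recurrent, but not strongly positive recurrent;
\item \emph{type III} if it is null recurrent or transient.
\end{itemize}

\begin{theorem}\label{main}
Let $X$ and $Y$ be transitive Markov shifts on finite or countable alphabets. The following statements are equivalent.
\begin{enumerate}
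\item There is a weak$^*$ conjugacy between $X$ and $Y$.
\item The shifts have the same period, and there is an entropy preserving homeomorphism from $\M^*(X)$ onto $\M^*(Y)$.
\item The shifts have the same period, the same entropy and, if this entropy is finite, the same type.
\end{enumerate}
\end{theorem}

So the weak$^*$ topology adds exactly one invariant to the Borel classification, namely strong positive recurrence.

\subsection{Compact models}

The compactifications in \cite{iv1,iv2} were introduced in order to bring compact methods to countable Markov shifts. The next result says when the shift itself can be replaced by a compact one.

\begin{theorem}\label{compact}
A transitive Markov shift is weak$^*$ conjugate to a subshift on a finite alphabet if and only if it has finite entropy and is strongly positive recurrent.
\end{theorem}

For instance, every mixing strongly positive recurrent shift of entropy $\log 2$ is weak$^*$ conjugate to $\{0,1\}^{\Z}$, whatever its entropy at infinity. In general no such conjugacy can be a homeomorphism between full sets (Remark \ref{nottop}).

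Among shifts of infinite entropy, the compactification of \cite{iv2} distinguishes those with the $\mathcal F$-property, those with a finite uniform Rome, and those with neither. Theorem \ref{main} shows that the non-atomic measures themselves do not.

\begin{corollary}
Every mixing Markov shift of infinite entropy is weak$^*$ conjugate to the full shift $\N^{\Z}$.
\end{corollary}

\subsection{The method}

The conjugacy is obtained from joinings on which we impose, alternately, that $y$ be almost a function of $x$ and that $x$ be almost a function of $y$. For a single measure this is the approach of Burton and Rothstein to Ornstein's theorem (see \cite{bks}). We also borrow the use of the marriage lemma from \cite{o,ks}, markers from Krieger \cite{kr}, and a blowing-up argument from Marton and Shields \cite{ms}.

The new point is that all measures are treated at once and continuously, although they form a non-compact space and have no uniform entropy gap. Our codes are rewritten at infinitely many scales. A decreasing sequence of continuous functionals pays for the rewriting, and this gives the continuity.

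\section{Preliminaries}\label{pre}

This section fixes the notation and collects the facts about entropy that we need.

\subsection{Markov shifts}

Consider a directed graph whose vertex set is a subset of $\N$ containing $1$. The \emph{Markov shift} $X$ is the set of its bi-infinite paths, with the product topology and the left shift $\sigma$. It is \emph{transitive} if the graph is strongly connected. Its \emph{period} is then the greatest common divisor of the lengths of closed paths, and $X$ is \emph{mixing} if the period is one. The \emph{entropy} $h$ of $X$ is the supremum of the entropies $h(\mu)$ of its invariant probability measures. We always assume $h>0$.

All words are admissible. We write $|u|$ for the length of $u$, and $[u]=\{x: x_{[0,|u|)}=u\}$. For a set $T$ of words of equal length, $\mu(T)$ is the measure of the union of their cylinders. A word $u$ \emph{forces} a property at position $i$ if $\sigma^ix$ has this property for every $x\in[u]$.

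Let $F$ be a finite set of letters. An \emph{$F$-word} is a word whose first and last letters lie in $F$. Let $W_n(F)$ be the set of words of length $n$ whose first letter lies in $F$ or can follow a letter of $F$, and whose last letter lies in $F$ or can precede a letter of $F$.

Let $X$ be mixing. A \emph{circuit} is a word $u$ that begins with $1$ and can be followed by $1$. It is \emph{simple} if it contains the letter $1$ only once. Every circuit is a concatenation of simple ones in a unique way. Fix a shortest simple circuit $\bp$ and another simple circuit $\bq$. Note that $\bq1$ is not a subword of $\bp^\infty$.

A \emph{loop} is a circuit that is not a power of $\bp$, and $L_n(X)$ is the set of loops of length $n$. Loops can be concatenated freely. By mixing, a word of $W_n(F)$ can be \emph{padded} to a loop by adding any prescribed numbers of letters on its two sides, provided these numbers exceed a constant depending on $F$.

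By Gurevich's theorem \cite{g1,ki}, the number of closed paths of length $n$ at a vertex is at most $e^{nh}$ and grows at exponential rate $h$. Hence
\begin{equation}\label{count}
\lim_{n\to\infty}\frac1n\log|L_n(X)|=h,\qquad |W_n(F)|\le C_Fe^{nh}.
\end{equation}
We fix $\ell_0$ such that $|L_n|\ge2$ for $n\ge\ell_0$, in each of the shifts under consideration. We also fix a function $\omega$, with $\omega(t)\to0$ as $t\to0$, such that for large $n$ the set $\{0,\dots,n\}$ has at most $e^{\omega(t)n}$ subsets with at most $tn$ elements.

\subsection{The weak$^*$ topology and markers}

Probability measures on $X$ converge weak$^*$ to a probability measure if and only if they converge to it on every cylinder. Let $X^*$ be the set of non-periodic points. The space $\M^*(X)$ consists of the invariant probability measures carried by $X^*$. By the Portmanteau theorem, if $f$ is bounded and continuous on $X^*$, then $\mu\mapsto\int f\,d\mu$ is continuous on $\M^*(X)$.

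A \emph{block structure} assigns to each $x\in X^*$ a partition of $\Z$ into intervals of uniformly bounded length, whose left endpoints are the times at which $x$ visits a fixed clopen subset of $X^*$. Averaging $f(\sigma^ix)$ over the interval that contains $0$ does not change the integral of $f$ for any invariant measure.

\begin{lemma}\label{marker}
Every block structure has a coarser one whose intervals are as long as we wish.
\end{lemma}

\begin{proof}
Let $Z$ be the clopen set, $S$ its first return map and $n\in\N$. Partition $Z$ into clopen sets $U_1,U_2,\dots$ such that $U_i\cap S^tU_i=\emptyset$ for $0<t<n$. Define
\[
Z_i=U_i\setminus\bigcup_{i'<i,\ |t|<n}S^tZ_{i'}.
\]
The union of the $Z_i$ meets each $U_i$ in a clopen set, so it is clopen. Every $S$-orbit visits it with gaps in $[n,2n)$.
\end{proof}

\subsection{Entropy and recurrence}

In the rest of this section $h<\infty$. A transitive shift has at most one measure of maximal entropy, denoted by $\mu_X$, and it has one exactly when it is positive recurrent \cite{g2}.

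For an infinite alphabet, the \emph{entropy at infinity} $h_\infty$ is the supremum of $\limsup h(\mu_n)$ over sequences that tend to zero on every cylinder. We use the following results of \cite{iv1} and of Iommi, Todd and Velozo \cite{itv}. Every sequence of invariant probability measures has a subsequence that converges on cylinders to $t\mu$, where $t\in[0,1]$ and $\mu$ is an invariant probability measure. Along this subsequence,
\[
\limsup_{n\to\infty} h(\mu_n)\le t\,h(\mu)+(1-t)h_\infty .
\]
Moreover, $X$ is strongly positive recurrent if and only if $h_\infty<h$.

\begin{lemma}\label{type}
If $X$ has type I, then every sequence of invariant probability measures with $h(\mu_n)\to h$ converges to $\mu_X$. Otherwise, there are ergodic measures $\mu_n$ with $h(\mu_n)\to h$ and $\mu_n[a]\to0$ for every letter $a$.
\end{lemma}

\begin{proof}
In type I the inequality above forces $t=1$ and $\mu=\mu_X$. For a finite alphabet, use compactness and the upper semi-continuity of entropy instead. If $h_\infty=h$, a diagonal argument gives a sequence with the two stated properties. Markov's inequality then allows us to replace each term by one of its ergodic components.
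\end{proof}

Let $\tau_N$ replace every letter larger than $N$ by $N+1$. Then $h(\tau_N\mu)$ increases to $h(\mu)$. For $a\le N$, let $U_{a,N}$ be the open set of points such that $x_i=x_j=a$ for some $i\le0<j$, with all letters in between at most $N$.

\begin{lemma}\label{trunc}
Let $X$ be mixing and $\mu$ ergodic. Then
\[
h(\mu)\le h(\tau_N\mu)+h\cdot\mu(X\setminus U_{a,N}).
\]
Moreover, for every $\delta>0$ and all large $n$, some set of at most $e^{n(h(\mu)+\delta)}$ words of length $n$ has measure larger than $1-\delta$.
\end{lemma}

\begin{proof}
We may assume $\mu[a]>0$. Put $\beta=\mu(X\setminus U_{a,N})$, and take $F$ and then $n$ large. By the Shannon--McMillan and ergodic theorems, there is a set of $F$-words of measure larger than $1-\delta$ with two properties. First, its words have at most $e^{n(h(\tau_N\mu)+\delta)}$ images under $\tau_N$. Second, in each word, the excursions from $a$ that contain a letter larger than $N$ and the two incomplete excursions have total length at most $(\beta+\delta)n$.

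The image of a word shows its visits to $a$, and an excursion of length $\ell$ can be filled in at most $e^{h\ell}$ ways. By \eqref{count}, each image comes from $O(e^{h(\beta+\delta)n})$ words of our set.

On the other hand, for each $N'$ and large $n$ the set has at least $e^{n(h(\tau_{N'}\mu)-\delta)}$ elements. This gives the inequality. The last assertion follows because $\beta\to0$ as $N\to\infty$.
\end{proof}

\subsection{The measure of maximal entropy}

Let $X$ be mixing and positive recurrent. Then $\mu_X$ is a mixing Markov measure, and Parry's formula \cite{g2,ki} gives
\begin{equation}\label{parry}
C_F^{-1}e^{-h|u|}\le\mu_X[u]\le C_Fe^{-h|u|}\quad\text{for every $F$-word $u$}.
\end{equation}

Let $\bar d(\mu,\mu')$ be the infimum of $\lambda(x_0\ne x_0')$ over joinings $\lambda$ of $\mu$ and $\mu'$. We use three facts from Ornstein's theory \cite{o}. A mixing Markov measure is isomorphic to a Bernoulli shift. Bernoulli shifts of equal entropy are isomorphic. Finally, their finite alphabet factors are finitely determined: ergodic processes on the same alphabet that converge to such a factor weakly and in entropy also converge to it in $\bar d$.

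\begin{lemma}\label{fd}
If ergodic measures satisfy $\mu_n\to\mu_X$ and $h(\mu_n)\to h$, then $\bar d(\mu_n,\mu_X)\to0$.
\end{lemma}

\begin{proof}
Let $N\le N'$ and $\beta=\mu_X(X\setminus U_{1,N'})$. Lemma \ref{trunc} gives $\liminf h(\tau_{N'}\mu_n)\ge h-h\beta$. The conditional entropy $h(\tau_{N'}\mu)-h(\tau_N\mu)$ is upper semi-continuous in $\mu$. Hence
\[
\liminf_{n\to\infty} h(\tau_N\mu_n)\ge h(\tau_N\mu_X)-h\beta .
\]
Letting $N'\to\infty$, we see that $\tau_N\mu_n$ converges to $\tau_N\mu_X$ weakly and in entropy, and therefore in $\bar d$. Lifting the joinings gives $\limsup\bar d(\mu_n,\mu_X)\le\mu_X(x_0>N)$ for every $N$.
\end{proof}

\section{Channels between Markov shifts}\label{chan}

In this section we construct nearly injective maps between words. Throughout, $X$ and $Y$ are mixing and have the same finite entropy $h$. All statements also hold with $X$ and $Y$ interchanged.

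\subsection{Channels and loads}

\begin{definition}
Let $A$ be a finite set of words of $X$ of length $n$. A \emph{channel} on $A$ is a stochastic matrix $Q$ on $A\times L_n(Y)$. If $Q(u,v)>0$, we call $v$ an \emph{output} of $u$, and $(u,v)$ a \emph{pair} of the channel. The \emph{load} of $Q$ is $\max_v\sum_uQ(u,v)$.
\end{definition}

If the load is at most $\Lambda$, then every $A'\subseteq A$ has at least $|A'|/\Lambda$ outputs. By Hall's marriage lemma, we can then choose one output for each word so as to obtain an at most $\lceil\Lambda\rceil$-to-one map. The \emph{uniform channel} chooses a loop uniformly at random. On $W_n(F)$ its load is $e^{o(n)}$, by \eqref{count}.

We will often build channels as follows. Each word is cut into pieces, a channel is applied independently to each piece, and the outputs are concatenated. The list of cut points and channels used for a word is its \emph{scheme}. Summing first over the words with a given scheme, we obtain
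\begin{equation}\label{assembly}
\text{load}\ \le\ (\text{number of schemes})\cdot\max_{\text{schemes}}\ \prod_{\text{pieces}}\text{load}.
\end{equation}

\subsection{Seeds}

Let $T$ be a set of words of length $m$. A \emph{marking} of a word $u$ is a family of disjoint occurrences in $u$ of words of $T$, such that every complementary gap has length at least $\ell_0$. The \emph{greedy marking} scans $u$ from left to right. It selects each occurrence that is separated by at least $\ell_0$ letters from the previously selected one and from both ends of $u$. We say that $u$ is \emph{$(T,\rho)$-typical} if its greedy marking covers at least $(1-\rho)|u|$ letters.

Suppose that $\ell_0/m\le\rho/4$ and that $I$ is a long interval. If a word of $T$ starts in $x$ at all but $\rho|I|/2$ positions of $I$, then $x_I$ is typical. Hence, for ergodic $\mu$ and almost every $x$,
\begin{equation}\label{typ}
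\mu(T)>1-\rho/2\ \Longrightarrow\ x_I\text{ is $(T,\rho)$-typical for all long intervals $I\ni0$}.
\end{equation}

\begin{definition}\label{seed}
Let $\rho=1/r$, where $r\ge10$ is an integer. Let $T$ be a finite set of words of $X$ of length $m\ge4r\ell_0$, and let $g:T\to L_m(Y)$. We call $(T,g)$ a \emph{$\rho$-seed} from $X$ to $Y$, with \emph{margin} $s>0$, if the following holds for every finite $F'$ and all large $n$.

Suppose that each word of a set $A\subseteq W_n(F')$ is given a marking that covers at least half of it. Then $A$ carries a channel of load at most $e^{-sn}$ whose outputs are concatenations of loops of length less than $2m$, and show $g(t)$ opposite each marked occurrence $t$, except possibly every $r$-th one.
\end{definition}

\begin{lemma}\label{long}
Let $F$ be finite and $\beta>0$. For large $m$, let $T$ be a set of $F$-words of length $m$, and let $g:T\to L_m(Y)$ be at most $e^{\beta m}$-to-one.
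\begin{enumerate}
\item For every finite $F'$ and all large $n$, every set of marked words in $W_n(F')$ carries a channel of load at most $e^{3\beta n}$ that shows $g(t)$ opposite every marked occurrence $t$.
\item If $|T|\le e^{m(h-\chi)}$ and $\beta=\rho\chi/16$, then $(T,g)$ is a $\rho$-seed with margin $\rho\chi/4$.
\end{enumerate}
How large $m$ must be depends only on $F$, $\beta$ and $\rho$.
\end{lemma}

\begin{proof}
Choose $C\ge1$ with $|W_\ell(F)|\le Ce^{h\ell}$ and $|L_\ell(Y)|\ge C^{-1}e^{(h-\beta)\ell}$ for $\ell\ge\ell_0$. Apply $g$ to the marked occurrences. Opposite a gap of length $\ell$, write $\max(1,\lfloor\ell/m\rfloor)$ independent uniform loops, with prescribed lengths in $[\ell_0,2m)$.

An inner gap belongs to $W_\ell(F)$, so its channel has load at most $C^{2+\ell/m}e^{\beta\ell}$. For the two outer gaps the constant depends on $F'$. By \eqref{assembly}, the total load is
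\[
O\big(e^{\omega(1/m)n}\,C^{3n/m}\,e^{\beta n}\big).
\]
This proves (a).

For (b), use the uniform channel on every $r$-th marked occurrence. Each time, a factor $e^{\beta m}$ is replaced by $Ce^{(\beta-\chi)m}$. This happens at least $\rho n/(2m)-1$ times and at most $n/m$ times. The load is therefore at most $e^{(4\beta-\rho\chi/2)n}=e^{-\rho\chi n/4}$.
\end{proof}

\subsection{Channels near the measure of maximal entropy}

Near $\mu_X$ there is no entropy gap $\chi$, and a different argument is needed. Let $P$ be a finite set of pairs formed by a word of $X$ and a word of $Y$, all of length $2w+1$. For two words of equal length, the \emph{defect} $\df_P(u,v)$ is the number of positions that are not the centre of an occurrence in $(u,v)$ of a pair of $P$.

\begin{proposition}\label{top}
Suppose that $\mu_X$ and $\mu_Y$ exist, and let $\lambda_0$ be an ergodic joining of them. Let $0<\alpha<1/10$ and $\lambda_0(P)>1-\alpha$. Then there is a bounded function $D\ge0$ on $X$, depending on finitely many coordinates, with $\int D\,d\mu_X<6\alpha$ and the following property. For every finite $F$ and $n\ge\ell_0$, the set $W_n(F)$ carries a channel of load $e^{o(n)}$ whose pairs satisfy
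\[
\df_P(u,v)\le\sum_{i=0}^{n-1}D(\sigma^ix)+O(1)\quad\text{for all }x\in[u].
\]
The terms $o(n)$ and $O(1)$ may depend on $F$.
\end{proposition}

\begin{proof}
Put $\epsilon=\alpha/(2w+1)$ and $r=\lceil1/\alpha\rceil$. By Lemma \ref{fd} there are $\delta>0$ and a finite set $\mathcal W$ of words with the following property. If $\mu$ is ergodic, $h(\mu)>h-2\delta$, and $|\mu[z]-\mu_X[z]|<3\delta$ for all $z\in\mathcal W$, then $\bar d(\mu,\mu_X)<\epsilon/3$. Choose $\beta>0$ with
\[
\beta<\frac1{8r},\qquad (3+4h)\beta<\frac{\delta}{2r}.
\]

\emph{Step 1: a map on typical words.} Choose a finite $F_0$ with $\mu_X(x_0\notin F_0)+\mu_Y(y_0\notin F_0)<\alpha\beta/10$. Let $\ell$ be such that $F_0$-words of $Y$ can be padded with $\ell$ letters on each side. Let $\Omega_n$ be the set of $(x,y)$ for which $x_{[0,n)}$ and $y_{[\ell,n-\ell)}$ are $F_0$-words and $\df_P(x_{[0,n)},y_{[0,n)})\le\alpha n$. For large $n$ we have $\lambda_0(\Omega_n)>1-\alpha\beta/4$.

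On $\Omega_n$, let $v_n(y)\in L_n(Y)$ be a padding of $y_{[\ell,n-\ell)}$. Then $\df_P(x_{[0,n)},v_n(y))\le2\alpha n$ for large $n$. By \eqref{parry}, each value of $v_n$ has probability $O(e^{-nh})$.

For large $m$, let $T$ consist of the words $t$ of length $m$ such that $\lambda_0(\Omega_m\mid x\in[t])\ge1/2$ and each $z\in\mathcal W$ has frequency in $t$ within $\delta$ of $\mu_X[z]$. Then $\mu_X(T)>1-\alpha\beta$. The law of $v_m$, conditioned on $\Omega_m$ and on $x\in[t]$, is a channel on $T$. By \eqref{parry}, its load is bounded independently of $m$. Hall's lemma gives a map $g:T\to L_m(Y)$ of bounded multiplicity with $\df_P(t,g(t))\le2\alpha m$. Fix $m\ge4\ell_0/\beta$ so large that Lemma \ref{long}(a) applies.

Call $v\in L_n(Y)$ a \emph{partner} of $u$ if $\df_P(u,v)\le4\alpha n$. Let $n$ be large, and let $A\subseteq W_n(F)$ consist of $(T,\beta)$-typical words. We claim that $A$ has at least $|A|/C$ partners, where $C$ does not depend on $n$ or $A$.

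\emph{Step 2: large sets.} Suppose that $|A|\ge e^{n(h-\delta)}$. Pad the words of $A$ to loops of a common length $n'=n+O(1)$. Concatenate independent uniform choices of these loops, with a uniform phase in $\Z/n'\Z$. The resulting measure is ergodic and has entropy $(\log|A|)/n'$. By the choice of $\delta$, it has a joining with $\mu_X$ with error less than $\epsilon/3$.

Extend this joining so that it includes the phase. Since $\mu_X$ is mixing, the phase is independent of the $\mu_X$-coordinate. Condition on the phase and apply Markov's inequality. With $\mu_X$-probability at least $1/2$, the word $x_{[0,n)}$ differs from some $u\in A$ in at most $\epsilon n$ places. If in addition $(x,y)\in\Omega_n$, then $v_n(y)$ is a partner of $u$. This event has probability at least $1/4$. Hence the number of partners is at least a constant multiple of $e^{nh}$, and the claim follows from \eqref{count}.

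\emph{Step 3: small sets.} Suppose that $|A|<e^{n(h-\delta)}$. Cut each $u\in A$ into $r$ pieces, placing the $j$-th cut at the beginning of a marked occurrence within $2\beta n$ of $jn/r$. Some $A'\subseteq A$ with $|A'|\ge|A|/n^r$ has common cut points. By the Loomis--Whitney inequality \cite{lw}, there is a piece whose deletion from the words of $A'$ leaves at least $|A'|^{1-1/r}$ different results.

Apply Lemma \ref{long}(a) to the parts on the left and on the right of this piece, each with a marking inherited from a word of $A'$. Write an arbitrary loop opposite the deleted piece. Every loop obtained is a partner of a word of $A'$, since the defect is at most $(2\alpha+2\beta+1/r+4\beta)n$. The number of these loops is at least
\[
|A'|^{1-1/r}\,e^{-3\beta n}\,e^{(1/r-4\beta)hn-o(n)}\ \ge\ |A|\,e^{(\delta/r-3\beta-4h\beta)n-o(n)}\ \ge\ |A|.
\]
This proves the claim.

\emph{Step 4: conclusion.} By Hall's lemma, a map of bounded multiplicity sends each typical word to a partner. Use the uniform channel on the other words, and for small $n$. Put
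\[
D(x)=4\alpha+\frac2\beta\,\mathbf 1\{x_{[0,m)}\notin T\}.
\]
Then $\int D\,d\mu_X<6\alpha$. If $u$ is long and not typical, then $\sum_{i<n}D(\sigma^ix)\ge n$ for every $x\in[u]$. So the required inequality holds in all cases.
\end{proof}

\section{The refinement of joinings}\label{ref}

In this section we prove the inductive step of the construction. Let $X$ and $Y$ be mixing, with the same entropy $h$ and the same type. We assume $h<\infty$ until Subsection \ref{inf}. In types I and II, fix an isomorphism from $\mu_X$ to $\mu_Y$, and let $\lambda_0$ be the joining carried by its graph.

\subsection{Constraints and predictors}

A \emph{cost} is a function $c(u,v)$ of a word of $X$ and a word of $Y$ of equal length such that, for some constant $\|c\|$,
\[
0\le c(u,v)\le\|c\|\,|u|,\qquad c(uu',vv')\le c(u,v)+c(u',v').
\]
For an invariant probability measure $\lambda$ on $X\times Y$, put
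\[
c(\lambda)=\lim_{n\to\infty}\frac1n\int c(x_{[0,n)},y_{[0,n)})\,d\lambda .
\]
If $c(u,v)\le\theta|u|$ for all $(u,v)\in P$, then a greedy tiling by pairs of $P$ gives, for arbitrary words,
\begin{equation}\label{tile}
c(u,v)\le\theta|u|+\|c\|\df_P(u,v).
\end{equation}

A \emph{constraint} $\C$ is a finite list of costs $c_i$ with thresholds $\theta_i\ge0$. A pair is \emph{$\C$-good} if $c_i(u,v)\le\theta_i|u|$ for all $i$. Raising all thresholds by $\epsilon$ gives the constraint $\C+\epsilon$.

\begin{definition}
A constraint $\C$ is \emph{feasible} if the following conditions hold.
\begin{enumerate}[label={\upshape(F\arabic*)}]
\item Let $\mu\in\M^*(X)$ be ergodic with $h(\mu)<h$, and let $\delta>0$. For arbitrarily large $n$, some finite set of words of length $n$ and measure larger than $1-\delta$ carries a channel of load at most $e^{\delta n}$ whose pairs are $\C$-good.
\item The same holds with $X$ and $Y$ interchanged.
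\item In types I and II, $c_i(\lambda_0)\le\theta_i$ for all $i$.
\end{enumerate}
\end{definition}

The uniform channels show that the empty constraint is feasible.

A word is \emph{$k$-aperiodic} if, for each $1\le l\le k$, it has two different letters at distance $l$. For $y\in Y$, let $\xi_k(y)$ be the shortest $k$-aperiodic word of the form $y_{[0,n)}$, if there is one. A \emph{$k$-predictor} is a Borel map $\phi$ on $X^*$ whose values are words of $Y$ or a blank symbol. It \emph{fails} at $(x,y)$ unless $\xi_k(y)$ exists and equals $\phi(x)$. Let $\err_\phi(\lambda)$ be the probability of failure. We predict $\xi_k(y)$, and not only $y_0$, to keep the limit map away from periodic orbits.

A predictor $\phi$ is \emph{tame} if there are locally constant predictors $\phi_j$ and continuous functions $e_j$ on $\M^*(X)$ such that
\[
\mu(\phi\ne\phi_j)\le e_j(\mu)\quad\text{and}\quad e_j(\mu)\to0\qquad\text{for all }\mu\in\M^*(X).
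\]
In this case $\err_\phi$ is continuous on the joinings whose $X$-marginal $\mu$ is non-atomic. Indeed, it differs from the continuous function $\err_{\phi_j}$ by at most $e_j(\mu)$, and for large $j$ this is small on a neighbourhood of any given joining.

\begin{proposition}\label{key}
Let $\C$ be feasible, $k\in\N$ and $\epsilon>0$. Then there are a tame $k$-predictor $\phi$ and a cost $c$ such that:
\begin{enumerate}
\item $\err_\phi(\lambda)\le c(\lambda)$ for every joining with non-atomic $X$-marginal;
\item the constraint obtained by adding $c$, with threshold $\epsilon$, to $\C+\epsilon$ is feasible.
\end{enumerate}
\end{proposition}

The proof occupies the rest of the section. Write $\xi=\xi_k$ and fix $\kappa\in(0,1/10)$. It suffices to prove (b) with $O(\kappa)$ in place of $\epsilon$. The constants in $O(\kappa)$ and $O(\rho)$ will depend only on $\C$. A term $O(1)$ is bounded as the length $n$ of the words tends to infinity.

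\subsection{The initial predictor}

In types I and II the joining $\lambda_0$ is carried by a graph. Hence some predictor $\phi_0$, depending on finitely many coordinates, has $\err_{\phi_0}(\lambda_0)<\kappa^2/6$. By (F3) and Kingman's theorem, there is a finite set $P$ with $\lambda_0(P)>1-\kappa^2/6$ whose pairs are $(\C+\kappa)$-good and force $\phi_0$ not to fail at their centre. Proposition \ref{top} provides a function $D$ with $\int D\,d\mu_X<\kappa^2$, and channels on the sets $W_n(F)$. We call them the \emph{background channels}.

In type III, let $\phi_0$ be blank, $P=\emptyset$ and $D=1$, and let the background channels be the uniform ones. The bounds of Proposition \ref{top} on the load and the defect still hold.

Fix $\rho$, the reciprocal of an integer, with $\rho\max(1,\sup D)\le\kappa$. Define a cost
\[
c_0(u,v)=\sup_{x\in[u],\,y\in[v]}\ \sum_{i=0}^{|u|-1}\Big(\mathbf 1\{\phi_0\text{ fails at }(\sigma^ix,\sigma^iy)\}+\kappa^{-1}D(\sigma^ix)\Big).
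\]
We may take $\|c_0\|=2/\rho$. In types I and II we have $c_0(\lambda_0)<2\kappa$.

We next define the \emph{depth} $d(x)$ of a point of $X$. In types II and III, put $d(x)=x_0$. In type I, let $d(x)$ be the supremum of those $n$ for which $x_{[0,n)}$ is a subword of $\bp^\infty$. The sets $\{d\ge N\}$ are clopen, and their measures tend to zero for every $\mu\in\M^*(X)$. Put
\[
\Delta_N(u)=\max_{x\in[u]}\#\{0\le i<|u|: d(\sigma^ix)\ge N\}.
\]

\begin{lemma}\label{deep}
For all $N\in\N$ and $\delta>0$ there is a non-empty set $E\subseteq L_\ell(X)$, for some $\ell$, whose words force $d\ge N$ in at least half of their positions. In types II and III we can have $|E|\ge e^{\ell(h-\delta)}$.
\end{lemma}

\begin{proof}
In type I take $E=\{\bp^K\bq\}$ with $K$ large. Otherwise, Lemma \ref{type} gives an ergodic $\mu$ with $h(\mu)>h-\delta$ and $\mu(x_0\ge N)>3/4$. Take $F$ and $n$ large. The $F$-words of length $n$ in which at least three quarters of the letters are at least $N$ have measure larger than $1/2$. By the Shannon--McMillan theorem for a truncation of $\mu$, their number grows at a rate larger than $h-\delta$. Pad them to loops.
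\end{proof}

Deep words will serve as a signal. In type I this signal costs entropy, so measures of nearly maximal entropy cannot use it. The next lemma treats these measures.

\begin{lemma}\label{near}
In type I there is $\chi_*>0$ such that, for every $\eta>0$ and every large $N$, the following holds. Let $\nu\in\M^*(Y)$ be ergodic with $h(\nu)>h-\chi_*$, and let $\delta>0$. For large $n$, a set of words of length $n$ and $\nu$-measure larger than $1-\delta$ carries a channel into $L_n(X)$ of load $e^{o(n)}$, whose pairs are $(\C+O(\kappa))$-good and satisfy
\[
c_0(u,v)\le6\kappa n,\qquad\Delta_N(u)\le3\eta\kappa n .
\]
\end{lemma}

\begin{proof}
Choose a finite set $P'$ with $\lambda_0(P')>1-\rho\kappa/6$, consisting of $(\C+\kappa)$-good pairs $(u,v)$ such that $c_0(u,v)\le2\kappa|u|$ and $u$ is not a subword of $\bp^\infty$. Proposition \ref{top}, applied from $Y$ to $X$, gives a function $D'$ with $\int D'\,d\mu_Y<\rho\kappa$. By Lemma \ref{type}, there is $\chi_*>0$ such that $\int D'\,d\nu<\rho\kappa$ whenever $h(\nu)>h-\chi_*$. For such $\nu$, the ergodic theorem gives a channel of load $e^{o(n)}$, on a set of measure larger than $1-\delta$, with $\df_{P'}\le\rho\kappa n$.

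We compose it with a channel from $L_n(X)$ to itself. Decompose a loop $u$ into simple circuits. A \emph{long run} is a maximal string of copies of $\bp$ that has length at least $N/2$. If the long runs have total length $\Lambda$, then $\Delta_N(u)\le2\Lambda+N$.

If $\Lambda\le\eta\kappa n$, leave $u$ unchanged. Otherwise, replace each long run, of length $\ell$ say, by $\lfloor\ell/\ell_0\rfloor$ independent uniform loops with prescribed lengths in $[\ell_0,2\ell_0)$. For large $N$ no long run remains. The output and the positions of the runs determine $u$, so the load of this second channel is at most
\[
1+e^{\omega(4/N)n}\,2^{-\eta\kappa n/(2\ell_0)}.
\]
This is at most $2$ if $N$ is large.

No pair of $P'$ occurs inside a run. Hence the defect can grow only near the at most $4n/N$ endpoints of the long runs. For large $N$ it stays below $2\rho\kappa n$, and \eqref{tile} completes the proof.
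\end{proof}

We now fix the remaining constants. In types II and III put $\eta=\rho$. In type I choose $0<\eta\le\rho$ with $2\eta h<\rho\chi_*/8$. Let $\rho'\le\kappa\eta\rho$ be the reciprocal of an integer. Choose $N_1$ so that $\mu_X(d\ge N_1)\le\eta\kappa$ in types I and II, and so that Lemma \ref{near} holds with $N=N_1$ in type I.

\subsection{Admissible seeds and their decoders}

A word of length $m$ is \emph{readable} if its last $\lfloor\rho m\rfloor$ letters form a $k$-aperiodic word. A readable word of $Y$ forces the value of $\xi$ at all but $\rho m$ positions. Fix a $k$-aperiodic loop $\bw$ of $Y$. A $\rho$-seed $(T,g)$, in either direction, is \emph{admissible} if for every $t\in T$ the words $t$ and $g(t)$ are readable and form a $(\C+\rho)$-good pair.

\begin{lemma}\label{exist}
Let $\mu\in\M^*(X)$ be ergodic with $h(\mu)<h$. There is an admissible seed $(T,g)$ with margin $\rho(h-h(\mu))/8$ and $\mu(T)>1-\rho/2$. The same holds with $X$ and $Y$ interchanged.
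\end{lemma}

\begin{proof}
Put $\chi=(h-h(\mu))/2$, and choose $F$ with $\mu(x_0\notin F)<\rho/20$. We combine (F1), Hall's lemma and Lemma \ref{trunc}. For arbitrarily large $n$, there is a set $T_1$ of at most $e^{n(h-3\chi/2)}$ words of length $n$, with $\mu(T_1)>1-\rho/10$, and an at most $e^{\rho\chi n/20}$-to-one map $g_1:T_1\to L_n(Y)$ with $\C$-good pairs. Since $\mu$ is non-atomic, we may assume that the last $\lfloor\rho n/2\rfloor$ letters of each word of $T_1$ form a $k$-aperiodic word.

Let $T$ consist of the words $t_1t_2$, where $t_1\in T_1$, $|t_2|=|\bw|$, and both are $F$-words. Put $g(t_1t_2)=g_1(t_1)\bw$. For large $n$, Lemma \ref{long}(b) shows that this is the required seed.
\end{proof}

The next lemma turns a seed from $Y$ to $X$ into a code that can be recognized, and decoded, from $X$.

\begin{lemma}\label{tag}
Let $(T',g')$ be an admissible seed from $Y$ to $X$ with margin $s$. In type I assume $s>2\eta h$. Let $N,j\in\N$. Then there are a $\rho'$-seed $(V,G)$ from $Y$ to $X$ and a $\rho$-seed $(T,g)$ from $X$ to $Y$, with $T=G(V)$ and with word length $m\ge|\bq|/\rho'$, such that:
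\begin{enumerate}
\item two different occurrences of words of $T$ never overlap;
\item each $t\in T$ ends with $\bq\bq$, and forces $d\ge N$ in at least $\eta m/4$ earlier positions;
\item the pairs $(t,g(t))$ and $(G(v),v)$ are $(\C+O(\rho))$-good, and each $g(t)$ is readable;
\item the words $v$ and $g(G(v))$ force the same value of $\xi$ at all but $O(\rho)m$ positions.
\end{enumerate}
Moreover, if $\nu$ is ergodic and $\nu(T')>1-\rho/2$, then $\nu(V)\to1$ as $j\to\infty$, uniformly in $N$.
\end{lemma}

\begin{proof}
Take $E\subseteq L_\ell(X)$ from Lemma \ref{deep}, with $\delta=s/2$. Put $F=\{1,\dots,j\}$. Choose $K$ large, and then $n\ge j$ much larger. Let $V$ be the set of words $v=v^0v^1v^2v^3$ of $Y$ in which each $v^i$ is an $F$-word, $v^2$ is $(T',\rho)$-typical, and
\[
|v^0|=|\bp^K\bq|,\qquad|v^1|=\ell\lfloor\eta n/\ell\rfloor,\qquad|v^2|=n,\qquad|v^3|=|\bq^K|.
\]
The last assertion of the lemma follows from \eqref{typ}.

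Send $v^1$ to a uniformly chosen concatenation of words of $E$. This channel has load $O(e^{sn/2})$. In type I this is because $\eta h<s/2$, and in the other types it follows from the size of $E$. Apply to $v^2$, with its greedy marking, the channel of the seed $(T',g')$. The product of the two loads is less than one. So Hall's lemma selects outputs $G_0(v^1v^2)$ injectively. Define
\[
G(v)=\bp^K\bq\;G_0(v^1v^2)\;\bq^K .
\]
Let $g(G(v))$ be a loop that ends with $\bw$ and is obtained by padding $v^1v^2$ with $|v^0|$ letters on the left and $|v^3|$ letters on the right.

The map $g$ is injective, and the multiplicity of $G$ is bounded independently of $n$. The load of the seed shows that there are at most $e^{(h-s)n}$ choices for $v^2$. Hence $|T|\le|V|\le e^{m(h-s/2)}$. By Lemma \ref{long}(b), both pairs are seeds when $n$ is large.

Property (b) is clear. Consider the marked occurrences in $v^2$ that stand opposite their $g'$-images. They cover all but $O(\rho)m$ positions. They are readable, they form $(\C+\rho)$-good pairs, and they appear in both $v$ and $g(G(v))$. This proves (c) and (d).

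For (a), note that $G_0(v^1v^2)$ is a concatenation of loops whose lengths are bounded independently of $K$ and $n$. None of these is a power of $\bp$. So for large $K$, the decomposition of $t\in T$ into simple circuits contains $K$ consecutive copies of $\bp$ only at its beginning. If two occurrences overlap, then a proper suffix of the first, made of complete simple circuits, is a prefix of the second. This suffix ends with $\bq$, and $|\bq|\ge|\bp|$. It must therefore begin with $K$ complete copies of $\bp$, a contradiction.
\end{proof}

\subsection{Construction of the predictor}

There are countably many admissible seeds. List those from $X$ to $Y$, and those from $Y$ to $X$ to which Lemma \ref{tag} applies, in a single sequence in which each appears infinitely often. Let $\cS_0$ be the block structure of singletons. For $j\ge1$ we make the following choices, in this order.

If the $j$-th entry goes from $X$ to $Y$, call it $(T_j,g_j)$. Otherwise apply Lemma \ref{tag} to it, with $N=N_j$ and this $j$, to obtain $(V_j,G_j)$ and $(T_j,g_j)$. Let $m_j$ be the word length and $s_j$ the margin of $(T_j,g_j)$. Let $F_j$ be the set of letters used in $T_1,\dots,T_j$. Choose $N_{j+1}$ larger than $N_j$, $m_j$ and $\max F_j$. Put
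\[
\gamma_j=\rho2^{-j},\qquad\zeta_j=s_j\gamma_j/10 .
\]
Choose $C_j$ so that, for all $\ell\ge\ell_0$, the background channel on $W_\ell(F_j)$ has load at most $e^{\zeta_j\ell+C_j}$ and defect at most $\sum D+C_j$. Choose $n_j$ such that every length at least $n_j/2$ is large enough in Definition \ref{seed} for $(T_j,g_j)$ and $F'=F_j$, and such that
\begin{equation}\label{nj}
n_j\ge j+4m_j/\rho',\qquad\omega(2/n_j)\le\zeta_j,\qquad2C_j/n_j\le\min(\zeta_j,\gamma_j).
\end{equation}
By Lemma \ref{marker}, choose a block structure $\B_j$ coarser than $\cS_{j-1}$, with intervals of length at least $n_j$. We call its intervals \emph{$j$-blocks}. Finally, choose $\cS_j$ coarser than $\B_j$, with intervals at least $2^j/\kappa$ times as long as the longest $j$-block.

Fix $x\in X^*$. Each position $i\in\Z$ will carry a prediction and a weight. At the start these are $\phi_0(\sigma^ix)$ and $b_0(\sigma^ix)=D(\sigma^ix)$. The \emph{excess} of weights $b$ on an interval $S$ is
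\[
\Ex(b,S)=\Big(\sum_{i\in S}b(\sigma^ix)-\kappa|S|\Big)^+ .
\]

A $j$-block $B$ is \emph{typical} if $x_B$ is $(T_j,\rho)$-typical. To \emph{overwrite} it, set its weights to zero and change its predictions as follows. In each occurrence $t$ of the greedy marking of $x_B$, predict the values of $\xi$ forced by $g_j(t)$. At all other positions of $B$, predict a blank. Step $j$ consists of two operations.
\begin{enumerate}[label={\upshape(\roman*)}]
\item Overwrite every typical $j$-block in which a proportion at least $\eta/8$ of the positions have depth in $[N_j,N_{j+1})$.
\item In each $S\in\cS_j$, repeat the following as long as the excess of $S$ is positive: overwrite the leftmost typical $j$-block in $S$ of average weight larger than $\kappa$. Stop if there is none.
\end{enumerate}
These rules commute with the shift. After step $j$ they define a predictor $\phi_j$ and a weight $b_j$, both locally constant on $X^*$.

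The \emph{reserve} of $S\in\cS_j$ is
\[
R_j(S)=\frac1\kappa\Ex(b_j,S)+\frac8\eta\,\#\{i\in S:d(\sigma^ix)\ge N_{j+1}\}+\kappa2^{-j}|S| .
\]
Let $\bar R_j(x)=R_j(S)/|S|$, where $S$ is the interval containing $0$. Put $e_j(\mu)=\int\bar R_j\,d\mu$. The function $\bar R_j$ is bounded and locally constant, so $e_j$ is continuous on $\M^*(X)$.

\begin{lemma}\label{reserve}
For $j\ge1$ and $S\in\cS_j$,
\begin{equation}\label{pay}
\#\{i\in S\text{ overwritten at step }j\}+R_j(S)\le\sum_{S'\in\cS_{j-1},\,S'\subseteq S}R_{j-1}(S').
\end{equation}
Moreover, $e_j(\mu)\to0$ for every $\mu\in\M^*(X)$.
\end{lemma}

\begin{proof}
Operation (i) overwrites at most $\frac8\eta\#\{i\in S:N_j\le d(\sigma^ix)<N_{j+1}\}$ positions. In operation (ii), every overwritten block $B$, except perhaps the last, lowers the excess by more than $\kappa|B|$. The last has length at most $\kappa2^{-j}|S|$. Since the excess is subadditive in the interval, \eqref{pay} follows.

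The functions $\bar R_j$ are uniformly bounded, so for the second assertion we may assume that $\mu$ is ergodic. By \eqref{pay}, the sequence $e_j(\mu)$ is non-increasing. The contributions of the last two terms of the reserve tend to zero. If $\mu=\mu_X$, so does that of the excess, by the ergodic theorem, because $b_j\le D$ and $\int D\,d\mu_X<\kappa$.

Otherwise, let $j\to\infty$ along the steps that use the seed given by Lemma \ref{exist}. When operation (ii) stops, $\Ex(b_j,S)$ is at most $\sup D$ times the total length of the non-typical $j$-blocks in $S$. By \eqref{typ}, the probability that $0$ lies in such a block tends to zero.
\end{proof}

By \eqref{pay}, the probability that position $0$ is overwritten after step $j$ is at most $e_j(\mu)$. Hence $\phi_j(x)$ is eventually constant on a full set. Let $\phi(x)$ be its final value there, and a blank elsewhere. Then $\phi$ is a tame predictor.

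\subsection{The new cost}

For $(x,y)\in X^*\times Y$ and $S\in\cS_j$, put
\[
\Psi_j(S)=R_j(S)+\#\{i\in S:\phi_j\text{ fails at }(\sigma^ix,\sigma^iy)\}.
\]
By \eqref{pay}, $\Psi_j(S)\le\sum_{S'\subseteq S}\Psi_{j-1}(S')$. Every finite interval $I$ is partitioned by the maximal elements of $\bigcup_j\cS_j$ contained in it. Let $\Psi(x,y,I)$ be the sum of the corresponding values $\Psi_j(S)$. Any other partition of $I$ into elements of $\bigcup_j\cS_j$ gives a sum at least as large. Thus $\Psi$ is subadditive in $I$, and
\[
c(u,v)=\sup\big\{\Psi(x,y,[0,|u|)):x\in[u]\cap X^*,\ y\in[v]\big\}
\]
is a cost, with $\|c\|=2+1/\rho+8/\eta$. The partition into singletons gives
\begin{equation}\label{single}
c(u,v)\le c_0(u,v)+\frac8\eta\Delta_{N_1}(u)+\kappa|u| .
\end{equation}

Fix $j$. All but $O(1)$ positions of $[0,n)$ lie in maximal intervals of level at least $j$. If $\phi$ fails at such a position, and the position is not overwritten after step $j$, then the failure is counted by $\Psi$. Integrating, we get $\err_\phi(\lambda)\le c(\lambda)+e_j(\mu)$, where $\mu$ is the $X$-marginal of $\lambda$. Letting $j\to\infty$ proves Proposition \ref{key}(a).

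\begin{proof}[Proof of Proposition \ref{key}(b) for finite entropy]
Condition (F3) follows from \eqref{single} and the choice of $N_1$.

\smallskip
\emph{Condition} (F1). Let $\mu\in\M^*(X)$ be ergodic and $\delta>0$. Choose $J$ with $e_J(\mu)<\kappa$. Then $\int b_J\,d\mu<2\kappa$.

The \emph{label} of a position is the last step $j\le J$ at which it is overwritten, or $0$ if there is none. The positions with label $j\ge1$ form a union of typical $j$-blocks. Let $\mathcal I$ be the set of labels $j\ge1$ whose probability exceeds $\gamma_j$.

Take $F$ and then $n$ large. By the ergodic theorem, a set of points $x\in X^*$ of measure larger than $1-\delta$ has the following properties on $[0,n)$.
\begin{itemize}
\item The word $u=x_{[0,n)}$ is an $F$-word.
\item Each $j\in\mathcal I$ labels more than $\gamma_jn$ positions, and fewer than $\rho n$ positions have a label outside $\mathcal I\cup\{0\}$.
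\item The sums of $b_J$ and of $\bar R_J$ are at most $2\kappa n$ and $\kappa n$, respectively.
\item Among points of $X^*$, the word $u$ forces the values of $\phi_J$ and $\bar R_J$ at all but $\kappa n/\|c\|$ positions.
\end{itemize}
For each word $u$ that arises, fix one such point $x$.

Consider the $j$-blocks in $[0,n)$ that have label $j\in\mathcal I$. The \emph{core} of such a block runs from the first to the last letter covered by its greedy marking. Apply to it the channel of the seed $(T_j,g_j)$.

The complement of the cores consists of \emph{stretches} of length at least $\ell_0$. Assign a stretch between two cores to the larger label $j$ of its two neighbours, and apply to it the background channel for $F_j$. Apply the background channel for $F\cup F_J$ to the at most two remaining stretches.

We estimate the load by \eqref{assembly}. A label $j\in\mathcal I$ has at most $n/n_j$ cores and $2n/n_j$ stretches. By \eqref{nj}, the endpoints of its cores can be chosen in at most $e^{\zeta_jn}$ ways, and its stretches contribute at most $e^{2\zeta_jn}$. Its cores have total length at least $\gamma_jn/2$, so they contribute at most $e^{-5\zeta_jn}$. The product of these three factors is less than one. The remaining stretches contribute $e^{o(n)}$, and so the load is $e^{o(n)}$.

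We now estimate the costs of a pair $(u,v)$. The stretches contain at most $3\rho n$ positions with non-zero label. At their other positions $D=b_J$. Hence the sum of $D$ over the stretches is at most $5\kappa n$. By \eqref{nj}, their total defect is $O(\kappa)n$. A core is covered, up to a proportion $2\rho$, by pairs $(t,g_j(t))$. Together with \eqref{tile}, this shows that $(u,v)$ is $(\C+O(\kappa))$-good.

Let $y\in[v]$. Since the words $g_j(t)$ are readable, $\phi_J$ fails along $(x,y)$ at a proportion at most $3\rho$ of each core. In a stretch it can fail only at a position with non-zero label, or at one counted by the defect. So it fails $O(\kappa)n$ times. The last two listed properties of $x$ now give, for every $x'\in[u]\cap X^*$,
\[
\Psi(x',y,[0,n))\le\sum_{i=0}^{n-1}\Big(\bar R_J(\sigma^ix')+\mathbf 1\{\phi_J\text{ fails at }(\sigma^ix',\sigma^iy)\}\Big)+O(1)=O(\kappa)n .
\]
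Thus $c(u,v)=O(\kappa)n$.

\smallskip
\emph{Condition} (F2). Let $\nu\in\M^*(Y)$ be ergodic with $h(\nu)<h$. If the type is I and $h(\nu)>h-\chi_*$, then the condition follows from Lemma \ref{near} and \eqref{single}.

In all other cases, the seed that Lemma \ref{exist} provides for $\nu$ is in our list. By Lemma \ref{tag}, there is a step $j$ with $\nu(V_j)>1-\rho'/2$. Take $F$ and then $n$ large. Apply the channel of the seed $(V_j,G_j)$ to the $(V_j,\rho')$-typical $F$-words of length $n$, with their greedy markings. These words have measure close to one, and the load is at most one.

Let $u$ be an output of $v$. Call an occurrence in $u$ of a word of $T_j$ \emph{intended} if it is the $G_j$-image of the marked occurrence opposite to it. Intended occurrences cover all but $2\rho'n$ positions, and are separated by at least $\ell_0$ letters. By Lemma \ref{tag}(c), the pair $(u,v)$ is $(\C+O(\rho))$-good.

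Let $x\in[u]\cap X^*$ and $y\in[v]$. Call a position \emph{sound} if it lies in an intended occurrence that belongs to the greedy marking of a $j$-block contained in $[0,n)$. By Lemma \ref{tag}(a), an intended occurrence can be missed for only two reasons. It may be too close to the boundary of a block, or it may closely follow an occurrence that is not intended. Occurrences of the latter kind are disjoint from each other and from the intended ones, and each of them excludes at most one intended occurrence. By \eqref{nj}, at most $6\rho'n$ positions are not sound.

Consider a $j$-block in which a proportion at least $1-\rho$ of the positions are sound. It is typical. By the choice of $N_{j+1}$, every word of $T_j$ forces $d<N_{j+1}$ outside its final $\bq\bq$. By Lemma \ref{tag}(b), the block is therefore overwritten in operation (i) of step $j$. The other blocks have total length at most $6\rho'n/\rho$.

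It follows that all but $14\rho'n/\rho$ positions are sound, are overwritten at step $j$, and have depth less than $N_{j+1}$. At these positions $b_j=0$. By Lemma \ref{tag}(d), $\phi_j$ fails at only $O(\rho)n$ of them. Summing $\Psi_j$ over the intervals of $\cS_j$ contained in $[0,n)$, we obtain
\[
\Psi(x,y,[0,n))\le\frac{14\rho'}{\rho}\|c\|\,n+O(\kappa)n+O(1).
\]
Since $\rho'\le\kappa\eta\rho$ and $\|c\|\le11/\eta$, we conclude that $c(u,v)=O(\kappa)n$.
\end{proof}

\subsection{Infinite entropy}\label{inf}

If $h=\infty$, no counting is needed. We delete all conditions on loads and margins, and allow channels and the sets $V$ to have countably many words. Conditions (F1) and (F2) are required for every ergodic non-atomic measure, and (F3) is void. Wherever a uniform loop was chosen, we choose an arbitrary one. Every map $g:T\to L_m(Y)$ with $m\ge4\ell_0/\rho$ is then a $\rho$-seed.

\begin{proof}[Proof of Proposition \ref{key} for infinite entropy]
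Take $\phi_0$ blank, $P=\emptyset$, $D=1$ and $\eta=\rho$. Define the depth and the set $E$ as in type I. Lemma \ref{near} is not used, and Lemma \ref{exist} follows from (F1) by appending $\bw$. Only the construction in Lemma \ref{tag} has to be changed.

The greedy marking of $v^2$, that is, the positions and the words of its occurrences, takes at most $(|T'|+1)^n$ values. Since $h=\infty$, there are $\ell'$ and a finite set $E'\subseteq L_{\ell'}(X)$ with $|E'|\ge(|T'|+1)^{2\ell'/\eta}$. We choose it before $K$. Lengthen $v^1$ by $\ell'\lfloor\eta n/\ell'\rfloor$ letters. Let $G_0(v^1v^2)$ be the concatenation of three words:
\begin{itemize}
\item $\lfloor\eta n/\ell\rfloor$ copies of the word of $E$;
\item $\lfloor\eta n/\ell'\rfloor$ words of $E'$, which encode the marking injectively;
\item an output of the seed for $v^2$, chosen to depend only on the marking.
\end{itemize}
Define $G$ as before. The set $T=G(V)$ is finite. Define $g(t)$ by padding $v^1v^2$ for one $v\in G^{-1}(t)$.

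The words $v$ and $g(G(v))$ still share all their marked occurrences. This is all that was used for (c) and (d), and the proofs of (a) and (b) are unchanged. The construction of $\phi$ and $c$, and the estimates of the costs, now apply as written. In (F1) and (F2) we finally restrict the channel to a finite set of large measure.
\end{proof}

\section{The classification}

In this section we prove Theorem \ref{main}. We begin with the mixing case.

\begin{proposition}\label{mixing}
Two mixing Markov shifts with the same entropy and, if it is finite, the same type are weak$^*$ conjugate.
\end{proposition}

\begin{proof}
Start from the empty constraint. For $k=1,2,\dots$, apply Proposition \ref{key} with $\epsilon=2^{-k}$, first from $X$ to $Y$ and then from $Y$ to $X$. We obtain tame $k$-predictors $\phi^k$ on $X^*$ and $\psi^k$ on $Y^*$, and feasible constraints $\C_k$. The thresholds of the two costs introduced at stage $k$ never exceed $2^{2-k}$. Put $\epsilon_k=2^{3-k}$.

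Let $\mu\in\M^*(X)$ be ergodic and $K\in\N$. We claim that there is a joining $\lambda_K$, with $X$-marginal $\mu$ and non-atomic $Y$-marginal, such that
\begin{equation}\label{errs}
\err_{\phi^k}(\lambda_K)\le\epsilon_k,\qquad\err_{\psi^k}(\lambda_K)\le\epsilon_k\qquad\text{for all }k\le K.
\end{equation}
In types I and II, if $\mu=\mu_X$, take $\lambda_0$.

Otherwise, apply (F1) for $\C_K$, with $\delta$ small and $n$ large. Cut $\Z$ into cells of length $n+\ell_0$, with a uniform phase independent of $x$. On the first $n$ positions of a cell, write an output of the word of $x$ found there, or a fixed loop if that word is outside the domain of the channel. On the last $\ell_0$ positions, write one of two fixed loops, chosen by independent fair coins. The coins make the $Y$-marginal non-atomic. By subadditivity, each cost $c_i$ of this joining exceeds its threshold by at most $\|c_i\|(\delta+\ell_0/n)$. Proposition \ref{key}(a) now gives \eqref{errs}.

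Let $f_k(x)$ be the first letter of $\phi^k(x)$, or $1$ if $\phi^k(x)$ is blank. By \eqref{errs}, $\mu(f_k\ne f_{k+1})\le2\epsilon_k$. This holds for all ergodic measures in $\M^*(X)$, and hence for all of $\M^*(X)$. Thus $f_k$ is eventually equal to a Borel function $f$ on a full set, and
\begin{equation}\label{unif}
\sup_{\mu\in\M^*(X)}\mu(f_k\ne f)\le4\epsilon_k .
\end{equation}
Define $\pi(x)=(f(\sigma^ix))_{i\in\Z}$ wherever this makes sense. Define $\pi'$ from the predictors $\psi^k$ in the same way.

For ergodic $\mu$ we have $\lambda_K(y_0\ne f(x))\le5\epsilon_K$. Hence $\pi(x)\in Y$ almost surely, and $\lambda_K$ converges weak$^*$ to the joining $\lambda=(\mathrm{id},\pi)_*\mu$. Since $\phi^k$ is tame, $\err_{\phi^k}(\lambda)\le\epsilon_k$. A $k$-predictor always fails when $y$ has period at most $k$. So $\pi_*\mu$ gives mass at most $\epsilon_k$ to these points, for every $k$, and it is therefore non-atomic.

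We can now use that $\psi^k$ is tame, and conclude that $\err_{\psi^k}(\lambda)\le\epsilon_k$. By the Borel--Cantelli lemma, $\pi'(\pi(x))=x$ for $\mu$-almost every $x$. Thus the invariant Borel set
\[
X_0=\{x\in X^*:\pi(x)\in Y^*,\ \pi'(\pi(x))=x\}
\]
is full. The set $Y_0$ defined symmetrically is also full, and $\pi:X_0\to Y_0$ is a bijection that commutes with the shifts.

It remains to prove continuity. Let $v$ be a word of $Y$. Since $\phi^k$ is tame, the function
\[
\mu\mapsto\mu\{x:f_k(\sigma^ix)=v_i\text{ for }0\le i<|v|\}
\]
is continuous on $\M^*(X)$. By \eqref{unif}, these functions converge uniformly to $\mu\mapsto\pi_*\mu[v]$. Hence $\pi_*$ is continuous. By symmetry, so is its inverse $\pi'_*$.
\end{proof}

\begin{remark}
In types I and II, the conjugacy agrees $\mu_X$-almost everywhere with the isomorphism that defines $\lambda_0$. So, for mixing shifts of the same type, every isomorphism between the measures of maximal entropy extends to a weak$^*$ conjugacy.
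\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that (a) holds. Isomorphic measures have the same entropy and the same eigenvalues. If $X$ has period $p$, then $e^{2\pi i/p}$ is an eigenvalue of every ergodic measure. Moreover, $X$ contains a transitive subshift of finite type with period $p$ and positive entropy. The eigenvalues of its measure of maximal entropy are exactly the $p$-th roots of unity. Hence the two periods divide each other, and (b) follows.

Suppose that (b) holds. The entropy $h$ is the supremum of the entropy function on $\M^*(X)$. If it is finite, then $X$ has type III exactly when this supremum is not attained. By Lemma \ref{type}, $X$ has type I exactly when every sequence in $\M^*(X)$ whose entropies tend to $h$ converges in $\M^*(X)$. This proves (c).

Suppose that (c) holds, and let $p$ be the period. The shift $X$ is the disjoint union of clopen sets $X',\sigma X',\dots,\sigma^{p-1}X'$, where $(X',\sigma^p)$ is topologically conjugate to a mixing Markov shift. The map $\mu\mapsto p\,\mu|_{X'}$ is a homeomorphism from $\M^*(X)$ onto $\M^*(X',\sigma^p)$, and it multiplies entropy by $p$. By the previous paragraph, the two systems have the same type. The same holds for $Y$.

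Proposition \ref{mixing} gives a weak$^*$ conjugacy $\pi$ from $(X',\sigma^p)$ to $(Y',\sigma^p)$. The formula $\pi(\sigma^ix)=\sigma^i\pi(x)$ extends it to a weak$^*$ conjugacy from $X$ to $Y$.
\end{proof}

\section{Compact models}

We end by applying the classification to the existence of compact models.

\begin{proof}[Proof of Theorem \ref{compact}]
Suppose that $X$ is weak$^*$ conjugate to a subshift $Z$ on a finite alphabet. Then the entropy $h$ of $X$ is finite and equals that of $Z$. Since $h>0$, the measures of maximal entropy of $Z$ are non-atomic, so there is exactly one. By compactness and upper semi-continuity, every sequence in $\M^*(Z)$ whose entropies tend to $h$ converges to it. The same then holds in $\M^*(X)$, and Lemma \ref{type} shows that $X$ has type I.

Conversely, let $X$ have type I, entropy $h$ and period $p$. Put $\gamma=e^{ph}$, and let $1=\sum_{n\ge1}a_n\gamma^{-n}$ be the greedy expansion of $1$. Thus $a_1\ge1$ and $0\le a_n\le\gamma$. Let $Y$ be the edge shift of the graph made of $a_n$ cycles of length $pn$, for each $n$, which meet only at one common vertex. It has period $p$ and entropy $h$. Its first return series $\sum a_nz^{pn}$ has radius of convergence larger than $e^{-h}$, so $Y$ is strongly positive recurrent (see \cite{bbg,r}). By Theorem \ref{main}, $X$ is weak$^*$ conjugate to $Y$.

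Label the $i$-th cycle of length $pn$ by the word $i\,0^{pn-1}$. This embeds $Y$ homeomorphically in $\{0,\dots,\lfloor\gamma\rfloor\}^{\Z}$. Let $Z$ be the closure of the image. Every point of $Z$ outside the image begins or ends with infinitely many zeros. By Poincar\'e recurrence the image is full in $Z$, and so the embedding is a weak$^*$ conjugacy.
\end{proof}

\begin{remark}\label{nottop}
If $X$ has type I and $h_\infty>0$, then a conjugacy $\pi:X_0\to Z_0$ onto a full subset of a compact subshift cannot be a homeomorphism. Indeed, take ergodic measures $\mu_n$ that tend to zero on cylinders and have entropies bounded away from zero. Any limit $\nu$ of $\pi_*\mu_n$ has positive entropy, so $\nu(Z_0)>0$. If $\pi$ were a homeomorphism, there would be a letter $a$ and an open set $U$ with $\nu(U)>0$ and $U\cap Z_0=\pi([a]\cap X_0)$. This contradicts $\pi_*\mu_n(U)=\mu_n[a]\to0$. Thus entropy at infinity obstructs continuity on points, while by Theorem \ref{main} only the inequality $h_\infty<h$ matters for continuity on measures.
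\end{remark}

\end{document}
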